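\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\F}{\mathbb F}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Kl}{\mathrm{Kl}}

\begin{document}
\title{Monodromy groups of rigid isoclinic connections\\ and generalized Kloosterman sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
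We consider cohomologically rigid $G$-connections on the multiplicative group with unipotent monodromy at $0$ and an isoclinic singularity of slope $d/m$ at $\infty$, where $G$ is simple and $m$ is a regular elliptic number. We determine their differential Galois groups for every $m$ smaller than the Coxeter number and every irregular type. The group depends only on $G$ and $m$, except in four families where it drops along explicit hyperplanes. In types $E_7$ and $E_8$ it is always $G$. This answers, for connections and split groups, Yun's question on the global monodromy of generalized Kloosterman sheaves. In large characteristic the same proof gives the monodromy of the $\ell$-adic sheaves themselves, whenever their local monodromy at $\infty$ is the one predicted by Reeder and Yu.
\end{abstract}

\tableofcontents

\section{Introduction}

The distribution of Kloosterman sums is governed by the monodromy group of a local system on $\Gm=\mathbb P^1\setminus\{0,\infty\}$. Katz computed this group, and the differential Galois group of the corresponding Bessel equation, in \cite{Ka2} and \cite{Ka1}. Both objects have versions for an arbitrary simple group $G$, namely the connection of Frenkel and Gross \cite{FG} and the sheaf of Heinloth, Ng\^o and Yun \cite{HNY}. They are rigid and have slope $1/h$ at $\infty$, where $h$ is the Coxeter number. Their monodromy groups are computed in those articles.

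The Coxeter number is the largest of the \emph{regular elliptic numbers}, the orders of the regular elements of the Weyl group that have no nonzero fixed vector. Yun \cite{Yun} attached to each such number $m$ a family of \emph{generalized Kloosterman sheaves} $\Kl_{G,\mathbf P}(1,\phi)$. Here $\mathbf P$ is a parahoric subgroup determined by $m$, and $\phi$ is a stable functional, which defines an epipelagic representation in the sense of Reeder and Yu \cite{RY}. For $m<h$ the functional may have moduli beyond scaling. Yun asked whether the global monodromy group depends only on $\mathbf P$, and how to read it off from $\mathbf P$ \cite[\S1.3]{Yun}. This article is concerned with that question.

Much is known about the local behaviour and the rigidity of these objects. Chen \cite{Ch} proved rigidity of their explicit de Rham analogues, the $\theta$-connections, and Chen and Yi \cite{CY} related them to Yun's construction. Jakob and Yun \cite{JY} studied the larger class of isoclinic connections of slope $d/m$ and found new rigid ones. Their existence problem is continued for exceptional groups in \cite{KW}, and physical rigidity is treated in \cite{HJ}. Fu and Gu \cite{FuGu} computed Euler characteristics for classical groups. Xu and Yi \cite{XY} determined the local monodromy at $\infty$ for many values of $m$.

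To our knowledge, general results on the global monodromy are confined to $m=h$. Besides \cite{FG,HNY}, they are due to Kamgarpour and Sage \cite{KS} for connections of slope $d/h$, and to Xu and Yi \cite{XY} for Airy sheaves. They rest on the scarcity of reductive subgroups that contain a regular unipotent element or have $h$ as a degree. For small $m$ the local monodromy groups lie in many reductive subgroups.

We treat connections and $\ell$-adic sheaves together and call both of them local systems (see section \ref{prelim}). Let $G$ be a connected semisimple group with Lie algebra $\g$, rank $r$, root system $\Phi$ and Weyl group $W$. For a $G$-local system on $\Gm$, we denote by $H\subseteq G$ the monodromy group and by $I\subseteq H$ the local monodromy group at $\infty$.

\begin{definition}\label{def}
Let $\nu=d/m>0$ be in lowest terms. A $G$-local system on $\Gm$ is \textbf{rigid isoclinic of slope} $\nu$ if the following conditions hold.
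\begin{enumerate}
\item[(R1)] It is tame at $0$, with unipotent monodromy $u$.
\item[(R2)] At $\infty$, the adjoint representation has the slope $0$ with multiplicity $r$ and the slope $\nu$ with multiplicity $|\Phi|$. Moreover, $\g^I=0$.
\item[(R3)] $\dim\g^u=\nu|\Phi|$.
\end{enumerate}
For sheaves in characteristic $p$, we require in addition that $d=1$ and $p>2\dim G+1$.
\end{definition}

For a connection, (R2) says that the singularity at $\infty$ is isoclinic in the sense of \cite{JY} and that $m$ is regular elliptic. Given (R1) and (R2), condition (R3) is cohomological rigidity. The singularity has a \emph{leading term} $X$, a regular element of a Cartan subalgebra over the ground field (lemma \ref{leading}). In types $B_n$ and $D_n$ we write $X=(x_1,\ldots,x_n)$ in the usual coordinates. We will prove the following theorem.

\begin{theorem}\label{main}
Let $G$ be simple, and consider a rigid isoclinic $G$-local system of slope $d/m$ with $d=1$ or $m<h$. Then $H$ is connected and semisimple. Its type is given by table \ref{answer}, with exactly the following exceptions.
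\begin{enumerate}
\item $G$ is of type $B_3$, $m=2$, and one of the sums $x_1\pm x_2\pm x_3$ vanishes. Then $H$ is of type $G_2$.
\item $G$ is of type $B_4$, $m=2$, and one of the sums $x_1\pm x_2\pm x_3\pm x_4$ vanishes. Then $H$ is of type $B_3$.
\item $G$ is of type $D_n$ with $n$ even, and $m=2$. For $n\geq6$, $H$ is of type $B_{n-1}$ if some $x_i$ vanishes. For $n=4$, count those of the three irreducible $8$-dimensional representations which have a weight vanishing on $X$. Then $H$ is of type $B_3$ if there is one, and of type $G_2$ if there are more.
\item $G$ is of type $E_6$, $m=3$, and a weight of a $27$-dimensional irreducible representation vanishes on $X$. Then $H$ is of type $F_4$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||c|c|c|}\hline
$G$&$m$&$H$&$G$&$m$&$H$\\\hline
$A_{n-1}$, $n$ odd&$n$&$A_{n-1}$&$G_2$&$2,6$&$G_2$\\
$A_{n-1}$, $n$ even&$n$&$C_{n/2}$&$G_2$&$3$&$A_2$\\
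$C_n$, $n\geq2$&all&$(C_{m/2})^{2n/m}$&$F_4$&$3,6,12$&$F_4$\\
$B_n$, $n\geq3$&$m\mid n$&$D_n$&$F_4$&$8$&$B_4$\\
$B_n$, $n\geq3$&$m\nmid n$, $(n,m)\neq(3,6)$&$B_n$&$F_4$&$2,4$&$D_4$\\
$D_n$, $n\geq4$&$m\mid n$&$D_n$&$E_6$&$3,9$&$E_6$\\
$D_n$, $n\geq4$&$m\nmid n$, $(n,m)\neq(4,6)$&$B_{n-1}$&$E_6$&$6,12$&$F_4$\\
$B_3$, $D_4$&$6$&$G_2$&$E_7$, $E_8$&all&$G$\\\hline
\end{tabular}
\caption{Monodromy groups. The number $m$ is regular elliptic.}\label{answer}
\end{table}

Thus the monodromy group is determined by $m$ outside four families, and in these families it varies with the leading term (see section \ref{examples}). For $m=h$ the table reproduces the one of Frenkel and Gross. For Yun's sheaves we obtain the following consequence.

\begin{theorem}\label{sheaves}
Let $G$ be the dual group of a split simple group over a finite field of characteristic $p>2\dim G+1$. Let $\Kl=\Kl_{G,\mathbf P}(1,\phi)$ be a generalized Kloosterman sheaf attached to the regular elliptic number $m$. Its geometric monodromy group is the one given by theorem \ref{main} in each of the following situations.
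\begin{enumerate}
\item The stable inner gradings of order $m$ on $\g$ and on the dual Lie algebra both have Kac coordinate $s_0=1$.
\item The local monodromy of $\Kl$ at $\infty$ has the form predicted by Reeder and Yu, recalled in section \ref{kloo}.
\end{enumerate}
\end{theorem}

Let us explain the steps of the proof. For a representation $V$ of $H$, let $b(V)$ be the number of Jordan blocks of $u$ and let $\Sw(V)$ be the sum of the slopes at $\infty$. The Euler--Poincar\'e formula gives $b(V)\leq\Sw(V)$ when $V^H=0$. We use it to produce invariants and so to bound $H$ from above, a method familiar from \cite{Ka3,FG}.

The lower bound comes from rigidity, which forces the equality $b(V)=\Sw(V)$ on every $H$-submodule of $\g$. It follows that the local system is again rigid isoclinic in any semisimple group $M$ between $H$ and $G$. This restricts the type of $M$, as the Coxeter number does in \cite{KS}, and it also fixes the dimension of the class of $u$ in $M$. The equality must then hold on a complement of $\operatorname{Lie}M$ in $\g$. A count of $sl_2$-weights shows that it fails for all $M$ other than those in the theorem.

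The article is organized as follows. Section \ref{prelim} fixes notation and recalls the facts we use. Section \ref{structure} contains the general properties of rigid isoclinic local systems. We prove theorem \ref{main} for classical groups in section \ref{classical} and for exceptional groups in section \ref{exceptional}. In section \ref{kloo} we prove theorem \ref{sheaves} and give examples.

\section{Preliminaries}\label{prelim}

In this section we recall the Euler--Poincar\'e formula, the regular elliptic numbers, and some rules for counting Jordan blocks.

\subsection{Local systems on the multiplicative group}

The ground field $\F$ is $\mathbb C$ or $\overline{\F}_p$. Over $\mathbb C$, a $G$-local system is an algebraic $G$-connection on $\Gm$. Then $H$ is its differential Galois group, $I$ is the differential Galois group of the formal connection at $\infty$, and $P\subseteq I$ is the exponential torus. Tame means regular singular.

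Over $\overline{\F}_p$, a $G$-local system is a continuous homomorphism $\pi_1(\Gm)\to G(\overline{\mathbb Q}_\ell)$ with $\ell\neq p$. Then $H$, $I$ and $P$ are the Zariski closures of the images of $\pi_1(\Gm)$, of the inertia group at $\infty$ and of its wild part.

In both cases $P$ is normal in $I$, the quotient $I/P$ has a dense cyclic subgroup, and $V^P$ is the part of slope $0$ of a representation $V$. Suppose $H$ is reductive. The cohomology of the middle extension of $V$ to $\mathbb P^1$ has dimension $\dim V^H$ in degrees $0$ and $2$. Its Euler characteristic is $\dim V^u+\dim V^I-\Sw(V)$ when (R1) holds \cite{Ka2,Ka3}. Since $b(V)=\dim V^u$, we get
\begin{equation}\label{euler}
b(V)+\dim V^I\leq\Sw(V)+2\dim V^H .
\end{equation}

\subsection{Regular elliptic numbers and Jordan blocks}

The regular elliptic numbers of the simple groups are as follows \cite{Sp,RLYG}.
\begin{equation}\label{numbers}
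\begin{array}{ll}
A_n:\ n+1, & G_2:\ 2,3,6,\\
B_n,C_n:\ m\text{ even},\ m\mid 2n, & F_4:\ 2,3,4,6,8,12,\\
D_n:\ m\text{ even, and }m\mid n\text{ or }\frac{2n-2}{m}\text{ is odd},\quad & E_6:\ 3,6,9,12,\\
E_8:\ 2,3,4,5,6,8,10,12,15,20,24,30, & E_7:\ 2,6,14,18 .
\end{array}
\end{equation}

Let $\eta$ be the semisimple element of an $sl_2$-triple containing $\log u$. A Jordan block of size $a$ contributes the eigenvalues $a-1,a-3,\ldots,1-a$ of $\eta$. Hence $b(V)$ is the total multiplicity of the eigenvalues $0$ and $1$, and the size of the largest block exceeds the largest eigenvalue by one. If $A$ and $B$ have blocks of sizes $a_i$ and $a'_j$, the Clebsch--Gordan rule gives
\begin{equation}\label{cg}
b(A\otimes B)=\sum_{i,j}\min(a_i,a'_j).
\end{equation}

\section{Rigid isoclinic local systems}\label{structure}

In this section $G$ is semisimple, and we fix a rigid isoclinic $G$-local system of slope $\nu=d/m$. In characteristic $p$, our assumption implies that $p$ divides neither $|W|$ nor the order of the centre of the simply connected cover. The same holds for every semisimple subgroup of $G$.

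\subsection{The leading term}

\begin{lemma}\label{leading}
The group $P$ lies in a unique maximal torus $T$, and $I$ normalizes $T$. The image of $I$ in $W$ is generated by a regular elliptic element $w$ of order $m$. There is an element $X\in\operatorname{Hom}(X^*(T),\F)$ with the following properties.
\begin{enumerate}
\item No root vanishes on $X$, and $wX=\zeta X$ for a primitive $m$th root of unity $\zeta$.
\item In a representation of $G$, the weight space of a weight $\lambda$ has slope $\nu$ if $\lambda(X)\neq0$. Otherwise its slope is smaller, and it is zero if $d=1$ or $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For connections this is contained in \cite[Lemma 2.2]{JY}. The following argument covers both cases.

The group $P$ is a torus or a finite $p$-group. A finite $p$-group normalizes a maximal torus \cite[II.5.16]{SS}, and it lies in that torus because $p\nmid|W|$. So $P\subseteq T$ for some $T$. By (R2), $\g^P$ is the Lie algebra $\ft$ of $T$. Hence $T$ is unique and is normalized by $I$. The image of $I$ in $W$ is generated by one element $w$, say of order $n$, and $\ft^w=\g^I=0$.

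Let $s$ be an $n$th root of the coordinate on $\Gm$. After pullback to the $s$-line, the local system reduces to $T$ at $\infty$. Each character $\lambda$ of $T$ then defines a local system of rank one. Its conductor is the integer $e=n\nu$ if $\lambda$ is a root. It is at most $e$ in general, because the index of the root lattice is invertible in $\F$. In characteristic $p$ we have $e\mid n$, so $p\nmid e$.

Up to a factor of smaller conductor, this local system of rank one is the exponential connection, or the Artin--Schreier sheaf, of $as^e$ for a unique $a\in\F$. We put $\lambda(X)=a$. This is additive in $\lambda$ and nonzero on roots. A generator of the Galois group of the covering multiplies $s^e$ by a primitive $m$th root of unity, which proves the first property.

In characteristic $p$ the eigenvector $X$ lifts to a regular eigenvector in characteristic zero, as $p\nmid n$. In both cases $w$ is therefore regular, and $w^m$ fixes a regular vector. Thus $n=m$ and $e=d$, and the second property follows.
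\end{proof}

\begin{lemma}\label{connected}
The group $H$ is connected and semisimple, and it lies in no proper parabolic subgroup of $G$.
\end{lemma}

\begin{proof}
The identity component of $I$ is a torus, so $I$ is linearly reductive. If $I$ were in a proper parabolic subgroup, it would lie in a Levi factor and centralize its centre. This contradicts $\g^I=0$. So $H$ lies in no proper parabolic subgroup, and hence it is reductive.

Since $u$ lies in the identity component $H^\circ$, the finite group $H/H^\circ$ is the Galois group of a connected \'etale covering of $\mathbb A^1$. Over $\mathbb C$ it is therefore trivial.

In characteristic $p$ we use the theorem of Feit and Thompson, as is customary in Katz's work; compare also \cite{XY}. There is a finite subgroup $F\subseteq H$ that maps onto $H/H^\circ$ \cite[Lemme 5.11]{BS}. Its image in $\mathrm{GL}(\g)$ has a normal Sylow $p$-subgroup, because $p>2\dim\g+1$ \cite{FT}. The kernel is central of order prime to $p$, so $F$ and $H/H^\circ$ also have normal Sylow $p$-subgroups. The affine line has no nontrivial Galois covering of degree prime to $p$. Hence $H/H^\circ$ is a $p$-group. If it were nontrivial, it would have a character of order $p$, and this would have slope at least $1$ at $\infty$. But all representations of $H$ have slopes at most $\nu<1$.

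Thus $H$ is connected. The Lie algebra of its centre lies in $\g^I=0$.
\end{proof}

\subsection{Subgroups containing the monodromy group}

Every $H$-submodule $V$ of $\g$ has $V^I=0$, so $b(V)\leq\Sw(V)$ by \eqref{euler}. Both sides are additive in $V$, and they agree for $V=\g$ by (R3). Consequently,
\begin{equation}\label{equality}
b(V)=\Sw(V)=\nu\,(\dim V-\dim V^P)\qquad\text{for every $H$-submodule }V\subseteq\g .
\end{equation}

\begin{proposition}\label{heredity}
Let $M$ be a connected semisimple group with $H\subseteq M\subseteq G$. The local system lifts to the simply connected cover of $M$ in such a way that its projection to each simple factor is rigid isoclinic of slope $\nu$. In particular, $m$ is a regular elliptic number of each simple factor of $M$.
\end{proposition}

\begin{proof}
A connection lifts because $M$-bundles on $\Gm$ are trivial. A sheaf lifts because $\pi_1(\Gm)$ has cohomological dimension one. The monodromy of the lift at $0$ is the product of a unipotent and a central element. We remove the central element by a Kummer twist, which gives (R1).

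Let $\fm=\operatorname{Lie}M$. As in lemma \ref{leading}, $P$ lies in a maximal torus of $M$. So $\fm^P$ contains a Cartan subalgebra of $\fm$, and it equals that subalgebra because $\fm^P\subseteq\ft$ is abelian. This gives (R2) for each simple factor. Condition (R3) is \eqref{equality} applied to the simple ideals of $\fm$.
\end{proof}

We use this lift without further mention, so that \eqref{euler} applies to all representations of the simply connected cover of $M$. Note that the maximal torus of $M$ containing $P$ lies in $T$, and that the leading term for $M$ maps to $X$. If $V$ is an $M$-submodule of a complement of $\fm$ in $\g$, then
\begin{equation}\label{corank}
\dim V^P\leq r-\rk M .
\end{equation}

\begin{lemma}\label{tensor}
Let $A\neq0$ and $B$ be representations of the simply connected cover of $H$, with $A^H=0$ and $B$ nontrivial. Assume that $A\otimes B$ is isomorphic to a submodule of $\g$.
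\begin{enumerate}
\item We have $\dim(A\otimes B)^P\geq\dim A^P\cdot\dim B$.
\item If $(A\otimes B)^P=0$, then $d=1$ and all Jordan blocks of $u$ on $B$ have size at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using \eqref{equality}, \eqref{cg} and \eqref{euler} in turn, we get
\[
\nu\big(\dim A\dim B-\dim(A\otimes B)^P\big)=\sum_{i,j}\min(a_i,a'_j)\leq b(A)\dim B\leq\nu\,(\dim A-\dim A^P)\dim B .
\]
This proves the first statement. If $(A\otimes B)^P=0$, both inequalities are equalities. So $a'_j\leq a_i$ for all $i,j$, and the mean of the $a_i$ is $1/\nu$. Hence all blocks on $B$ have size at most $1/\nu$. On a nontrivial irreducible summand of $B$, their mean is at least $1/\nu$ by \eqref{euler}. Therefore $1/\nu$ is an integer.
\end{proof}

\section{Classical groups}\label{classical}

From now on $G$ is simple, and $d=1$ or $m<h$. Then $\nu<1$. Indeed $m\geq2$, and (R3) gives $\nu\leq\dim\g/|\Phi|=1+1/h$, which forces $d<m$ when $m<h$. In this section we find the Jordan type of $u$ in a classical group and deduce the group $H$ from it.

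\subsection{Background}

Let $G=\Sp(V)$, or $G=\SO(V)$ with $\dim V\geq7$, and put $N=\dim V$. Since $X$ is regular, its values on the weights of $V$ are distinct, except that $0$ may occur twice in type $D$. Since $w$ is elliptic, all its cycles as a signed permutation are negative. So $m$ is even, $d$ is odd, and
\begin{equation}\label{decomp}
V=V_0\oplus V_1\oplus\cdots\oplus V_k
\end{equation}
as an $I$-module. Here $V_1,\ldots,V_k$ are irreducible, self-dual and pairwise non-isomorphic, of dimension $m$ and slope $\nu$. The summand $V_0$ is the sum of the weight spaces on which $X$ vanishes. We put
\[
z=\dim V_0\in\{0,1,2\},\qquad N=km+z,\qquad c=kd=\nu(N-z)<N .
\]
If $k=1$, then $m=h$ and so $d=1$.

In the symplectic case $z=0$. In the orthogonal case, the condition that $I$ has determinant one gives the following description.
\begin{itemize}
\item If $z=0$, then $k$ is even.
\item If $z=1$, then $I$ acts trivially on $V_0$ exactly when $k$ is even.
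\item If $z=2$, then $k$ is odd and $w$ exchanges the two weights of $V_0$. Their slope is $0$ or $1/2$, since it is less than $\nu$ and $\Sw(V_0)$ is an integer. If it is $0$, then $I$ acts on $V_0$ through a reflection.
\end{itemize}

Let $a_1\geq\cdots\geq a_b$ be the sizes of the Jordan blocks of $u$ on $V$. Let $o$ be the number of odd sizes, and set
\[
D=\sum_{i<j}(a_i-a_j),\qquad\rho=a_1-a_b .
\]
Then $D=(b-1)\rho+D'$, where $D'\geq0$ is the same sum taken over $1<i<j<b$. Odd sizes have even multiplicity in $\Sp(V)$, and even sizes have even multiplicity in $\SO(V)$. The number $2\dim\g^u$ equals $bN-D+o$ and $bN-D-o$, respectively \cite{CM}. On the other hand, $2|\Phi|$ equals $N^2$ and $(N-z)(N-2+z)$, respectively. Thus (R3) reads
\begin{align}
(c-b)N+D-o&=0&&\text{for }\Sp(V),\label{sp}\\
(c-b)N+D+o&=(2-z)c&&\text{for }\SO(V).\label{so}
\end{align}
When $\rho=1$ we write $y=b-o$, so that $D=oy$ with $o,y\geq1$.

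\subsection{Jordan types}

The partitions below are the expected ones; compare \cite{Yun,JY}. We derive them from (R3), because we need them in both characteristics and for every intermediate group $M$.

\begin{proposition}\label{jordansp}
If $G=\Sp(V)$, then $d=1$ and $u$ has Jordan type $[m^k]$.
\end{proposition}

\begin{proof}
By \eqref{euler}, $o\leq b\leq c<N$. So \eqref{sp} gives $b=c$ and $D=o$. If $\rho\geq2$, then $2(b-1)\leq o\leq b$. Then there are just two blocks, of distinct odd sizes, which is impossible. If $\rho=1$, then $y=1$, so $N\equiv\pm1\pmod b$. Since $k$ divides $N$ and $b$, we get $k=1$. Then $d=1$ and $b=1$, contrary to $\rho=1$. Hence all blocks have size $N/c=m/d$.
\end{proof}

\begin{proposition}\label{jordanso}
Let $G=\SO(V)$. If $V^I\neq0$, then $H$ fixes the non-isotropic line $V^I$ pointwise. If $V^I=0$, then one of the following holds.
\begin{enumerate}
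\item $z=1$, $d=1$, and $u$ has Jordan type $[m+1,m^{k-1}]$.
\item $z=0$, $d=1$, and $u$ has Jordan type $[m+1,m^{k-2},m-1]$.
\item $z=0$, $d=3$, $N=2m$, and $u$ has six blocks, four of them of odd size.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $V^I\neq0$. Then $z\geq1$ and $\Sw(V)=c$. If $V^H=0$, then $b\leq c-1$ by \eqref{euler}, and \eqref{so} gives $N\leq c$, which is false. So $V^H=V^I$. From now on $V^I=0$, and hence $b\leq\Sw(V)$.

\emph{The case $z=2$.} Here $V_0$ has slope $1/2<\nu$. So $d>1$ and $k\geq3$. Also $2c-(N-2)=k(2d-m)\geq6$, that is, $N\leq2c-4$. We have $b\leq c+1$, and \eqref{so} gives $D+o=(b-c)N$. If $b=c$, all blocks have the same size. Then $k$ divides $N=km+2$, which is false. So $b=c+1$ and $D+o=N<2(b-1)$. Then $\rho\leq1$ and all sizes are $1$ or $2$. With $o$ blocks of size $1$ and $y$ blocks of size $2$, the equation becomes $oy=2y$. If $y=0$, then $N=c+1$, contrary to $c<N-2$. If $o=2$, then $N=2c$, which is also false. So this case does not occur.

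Thus $z\leq1$ and $b\leq c$. Suppose $b<c$. Since $c<N$, equation \eqref{so} forces $z=0$, $b=c-1$ and $D+o=2b+2-N$. As $N\geq2b-o$, we get $D\leq2$. The number $b$ is odd and $N$ is even, so the sizes are not all equal. Hence $b=3$, $k=4$ and $N\geq8$. This gives $D+o\leq0$, a contradiction. Therefore
\[
b=c=kd,\qquad D+o=(2-z)b .
\]

\emph{The case $z=1$.} If $k=1$, then $b=1$ and we are in the first alternative. Let $k\geq3$. Since $N$ is odd, $o\geq1$ and so $\rho\leq1$. As $k\nmid N$, we have $\rho=1$. Then $oy+o=o+y$, so $o=1$ and $km+1=kda\pm1$, where $a$ is the even size. The minus sign would give $k\mid2$. The plus sign gives $m=da$, so $d=1$ and $a=m$.

\emph{The case $z=0$.} Here $k$ and $o$ are even, and $\rho\neq0$ because $o\leq b$. If $\rho=1$, the equation is $(o-2)(y-1)=2$. So $o=4$ and $b=6$. The mean size $m/d$ is not an integer, so $d=3$ and $k=2$. This is the third alternative.

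If $\rho\geq2$, the equation is $(b-1)(\rho-2)+D'+o=2$. Suppose $o=0$. Then all multiplicities are even, so $b\geq4$ and $D'\geq(b-3)\rho$. This forces $b=4$ and $\rho=2$. Then $d=1$ and the mean size $m$ is odd, which is false. So $o=2$, $\rho=2$ and $D'=0$. If $a_1$ and $a_b$ were even, each would be repeated and $D'$ would be positive. Hence they are the two odd sizes, and the type is $[a+1,a^{b-2},a-1]$. Its mean is $a=m/d$, which gives the second alternative.
\end{proof}

\subsection{The monodromy group}

We use the classification of the nontrivial irreducible representations of simple groups in which all weights have multiplicity one \cite[Theorem 4.6.3]{Ho}. They are:
\begin{itemize}
\item the symmetric and exterior powers of the natural representation of $A_l$, and their duals;
\item the natural representations of $B_l$, $C_l$, $D_l$, and the spin and half-spin representations;
\item the $14$-dimensional representation of $C_3$ with highest weight $\omega_3$;
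\item the representations of dimensions $7$, $27$, $56$ of $G_2$, $E_6$, $E_7$.
\end{itemize}

\begin{lemma}\label{irred}
Let $V$ be an irreducible representation of $H$ on which the eigenvalues of $X$ are distinct. Assume either that $d=1$ and $u$ has Jordan type $[m]$, or that $V$ is orthogonal and $u$ is as in one of the three alternatives of proposition \ref{jordanso}. Then the image of $H$ is one of the following groups:
\begin{enumerate}
\item $\SL(V)$, $\Sp(V)$ or $\SO(V)$;
\item $G_2\subset\SO_7$, with $m=2$ or $6$;
\item $\Spin_7\subset\SO_8$, with $m=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We replace $H$ by its image. All weights of $H$ on $V$ have multiplicity one, and proposition \ref{heredity} applies to the simple factors of $H$.

First let $d=1$. The largest block on $V$ is unique and has size at most $m+1$. Suppose $V=A\otimes B$ with $A$ and $B$ nontrivial and irreducible. By \eqref{euler}, the mean block size on each factor is at least $m$. So $V$ has a block of size at least $2m-1$. Hence $m=2$ and all blocks on $A$ and $B$ have size $2$. By uniqueness $\dim A=\dim B=2$, and $H=\SO_4$. So we may assume that $H$ is simple, and we go through the list.

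If $H$ is of type $A_l$, then $m=l+1$ and $u$ is regular in $H$ by (R3). The largest blocks on $S^j$ and $\Lambda^j$ have sizes $jl+1$ and $j(l+1-j)+1$. They are at most $l+2$ only for the natural representation and its dual, for $S^2$ with $l=1$, and for $\Lambda^2$ with $l=3$. These give $\SL(V)$, $\SO_3$ and $\SO_6$.

If $H$ is of type $C_3$, then $u$ has type $[2^3]$ with $m=2$, or $[6]$ with $m=6$. The largest block on the $14$-dimensional representation has size $4$ or $10$, which is too large.

Let $H$ be of type $B_l$ with $l\geq3$, or $D_l$ with $l\geq4$. It has no invariants in its natural representation, so proposition \ref{jordanso} gives the Jordan type there. The sum $\sigma$ of the positive eigenvalues of $\eta$ is $m(l+1)/2$ for $B_l$ and $ml/2$ for $D_l$. In type $D_l$, zero is an eigenvalue. So the largest block on a spin or half-spin representation has size $1+\sigma/2$. The inequality $\sigma\leq2m$ leaves $D_4$, which gives $\SO_8$, and $B_3$. In the last case $m$ divides both $6$ and $\dim V=8$.

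The representations of dimensions $27$ and $56$ are not orthogonal. They would require $m=\dim V$, contrary to \eqref{numbers}. For $G_2$ we have $m\neq7$, so $V$ is as in proposition \ref{jordanso} and $m$ is even.

Now let $d=3$, so that $\dim V=2m$ and $m\geq4$. On a nontrivial irreducible representation, $X$ has a nonzero eigenvalue and hence at least $m$ of them. Since $m^2>2m$, the group $H$ is simple. The dimension of $V$ is even, at least $8$, and at most twice the Coxeter number of $H$. Apart from those with image $\SO(V)$, the only orthogonal representations in the list with this property are the spin representations of $B_3$ and $B_4$. The first would need $m=4$, which is excluded by \eqref{numbers}.

For $B_4$ we have $\nu=3/8$. On the $9$-dimensional representation, \eqref{euler} gives $b\leq3$, and then \eqref{so} gives $b=3$ and $D+o=3$. So the type is $[3^3]$. The type on the spin representation is then $[4^2,2^4]$, which has no block of odd size. This excludes $B_4$.
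\end{proof}

\begin{proof}[Proof of theorem \ref{main} for classical groups]
\emph{Type $A$.} Here $G=\SL(V)$, $m=\dim V$, $d=1$, and $u$ is regular. The module $V$ is irreducible under $I$, so lemma \ref{irred} applies. If $m$ is odd, \eqref{numbers} excludes $\SO(V)$, and $H=\SL(V)$. If $m$ is even, then $b(\Lambda^2V)=m/2$ and $\Sw(\Lambda^2V)\leq(m-1)/2$. By \eqref{euler}, $H$ preserves an alternating form, and $H=\Sp(V)$.

\emph{Type $C$.} By proposition \ref{jordansp} and \eqref{decomp},
\[
b(\End V)=kN,\qquad\dim(\End V)^I=k,\qquad\Sw(\End V)=k(N-1).
\]
So $\dim(\End V)^H\geq k$ by \eqref{euler}, and $H$ preserves each $V_j$. By lemma \ref{irred}, its image on $V_j$ is $\Sp(V_j)$. If two of these projections factored through the same simple factor of $H$, the two modules would be isomorphic, since $\mathfrak{sp}_m$ has no outer automorphisms. They are not isomorphic under $I$. Hence $H=\prod_j\Sp(V_j)$.

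\emph{Types $B$ and $D$.} In type $B_n$, we have $V^I\neq0$ exactly when $k$ is even, that is, when $m\mid n$. In type $D_n$, we have $V^I\neq0$ exactly when $z=2$, by proposition \ref{jordanso}. Now $z=0$ implies $m\mid n$, and $z=2$ implies $m\mid2n-2$. So $z=2$ exactly when $m\nmid n$, or when $m=2$ and some $x_i$ vanishes. Whenever $V^I\neq0$, proposition \ref{jordanso} allows us to replace $V$ by the orthogonal complement of $V^I$. This does not change $k$. We may therefore assume $V^I=0$.

We claim that $V$ is irreducible under $H$. Otherwise $V=A\oplus B$, where $A$ and $B$ are nonzero $H$-submodules. Each of them is a sum of terms of \eqref{decomp}. So $A\otimes B\subset\Lambda^2V=\g$ is a sum of root spaces, and $(A\otimes B)^P=0$. Lemma \ref{tensor}, applied in both orders, shows that $d=1$ and that all blocks on $V$ have size at most $m$. This contradicts proposition \ref{jordanso}.

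By lemma \ref{irred}, $H=\SO(V)$ unless $N=7$, or $N=8$ and $m=2$. In these cases $d=1$, and the only other possibility is $G_2$ or $\Spin_7$, respectively. It occurs exactly when a spin or half-spin representation $\Delta$ has nonzero invariants.

For $N=7$ and $m=6$, the type of $u$ on $\Delta$ is $[7,1]$ and $\Sw(\Delta)\leq8/6$. So $H=G_2$. For $m=2$, the type on $\Delta$ is $[3,2^2,1]$, so $b(\Delta)=4$. If a weight of $\Delta$ vanishes on $X$, then $\Sw(\Delta)<4$ and $\Delta^H\neq0$. If no weight vanishes on $X$, then $\Delta^P=0$ and so $\Delta^H=0$.

This gives the table and the first three exceptions. For $D_4$, note that if weights of both half-spin representations vanish on $X$, then so does some $x_i$. Conversely, if some $x_i$ vanishes, then $X$ has the same eigenvalues on both half-spin representations.
\end{proof}

\section{Exceptional groups}\label{exceptional}

In this section $G$ is exceptional. We show that only three maximal subgroups can contain $H$, and then we decide when they do.

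\subsection{Background}

Table \ref{classes} lists the unipotent classes that we need, with their Jordan types on a nontrivial representation of minimal dimension \cite{CM,La}. Each is the only class with the given value of $\dim\g^u$. We also use that
\begin{equation}\label{absent}
\dim\g^u\neq42\text{ in }F_4,\qquad\dim\g^u\neq48,60\text{ in }E_6,\qquad\dim\g^u\neq90,150,180,210\text{ in }E_8 .
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
$G$&$\dim\g^u$&class&Jordan type&$G$&$\dim\g^u$&class&Jordan type\\\hline
$G_2$&2&$G_2$&$[7]$&$F_4$&6&$F_4(a_1)$&$[11,9,5,1]$\\
$G_2$&4&$G_2(a_1)$&$[3^2,1]$&$F_4$&12&$F_4(a_3)$&$[5^3,3^3,1^2]$\\
$G_2$&8&$A_1$&$[2^2,1^3]$&$F_4$&18&$A_2+\tilde A_1$&$[4^2,3^3,2^4,1]$\\
$E_6$&6&$E_6$&$[17,9,1]$&$F_4$&24&$A_1+\tilde A_1$&$[3^3,2^6,1^5]$\\
$E_6$&12&$E_6(a_3)$&$[9,7,5^2,1]$&$F_4$&30&$\tilde A_1$&$[3,2^8,1^7]$\\
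$E_6$&24&$2A_2+A_1$&$[5,4^2,3^3,2^2,1]$&$F_4$&36&$A_1$&$[2^6,1^{14}]$\\
$E_7$&63&$4A_1$&$[4,3^6,2^{14},1^6]$&&&&\\\hline
\end{tabular}
\caption{Some unipotent classes.}\label{classes}
\end{table}

Suppose $H\neq G$. By lemma \ref{connected}, $H$ lies in a maximal connected subgroup $M$ which is semisimple. These subgroups, and the decompositions of $\g$ under them, were found by Dynkin \cite{Dy}; see also the tables in \cite[\S10]{LS}. By proposition \ref{heredity}, $m$ is regular elliptic for $G$ and for every simple factor of $M$. By \eqref{numbers}, this excludes $A_1A_5$ and $C_4$ in $E_6$, the subgroups $A_7$, $A_2A_5$ and $A_2$ in $E_7$, and $A_8$ and $A_1A_2$ in $E_8$.

The remaining subgroups which are not simple appear in table \ref{products}. For each of them we give a summand $A\otimes B$ of a complement of $\fm$ in $\g$. Here $A$ is a representation of the first factor, $B$ is a representation of the other factors, and both are denoted by their dimensions. The remaining simple subgroups are those of type $A_1$, together with
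\begin{equation}\label{simple}
A_2\subset G_2,\qquad B_4\subset F_4,\qquad A_2,\,G_2,\,F_4\subset E_6,\qquad B_2,\,D_8\subset E_8 .
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c||c|c|c|c|c|}\hline
\multicolumn{4}{|c||}{$\rk M<r$}&\multicolumn{5}{c|}{$\rk M=r$}\\\hline
$G$&$M$&$m$&$A\otimes B$&$G$&$M$&$m$&$A\otimes B$&largest block on $B$\\\hline
$F_4$&$A_1G_2$&2&$5\otimes7$&$G_2$&$A_1A_1$&2&$2\otimes4$&4\\
$E_6$&$A_2G_2$&3&$8\otimes7$&$F_4$&$A_1C_3$&2&$2\otimes14$&4\\
$E_7$&$A_1A_1$&2&$3\otimes9$&$F_4$&$A_2A_2$&3&$3\otimes6$&5\\
$E_7$&$A_1G_2$&2&$5\otimes7$&$E_6$&$A_2A_2A_2$&3&$3\otimes(3\otimes3)$&5\\
$E_7$&$A_1F_4$&2&$3\otimes26$&$E_7$&$A_1D_6$&2&$2\otimes32$&4\\
$E_7$&$G_2C_3$&2, 6&$7\otimes14$&$E_8$&$A_1E_7$&2&$2\otimes56$&4\\
$E_8$&$G_2F_4$&2, 3, 6&$7\otimes26$&$E_8$&$A_2E_6$&3&$3\otimes27$&5\\
&&&&$E_8$&$A_4A_4$&5&$5\otimes10$&7\\\hline
\end{tabular}
\caption{Maximal subgroups with several factors. The last column assumes $d=1$.}\label{products}
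\end{table}

\subsection{Elimination of maximal subgroups}

\begin{proposition}\label{three}
If $H\neq G$, then $M$ is $A_2\subset G_2$, $B_4\subset F_4$ or $F_4\subset E_6$.
\end{proposition}

\begin{proof}
We argue by induction on the rank of $G$.

\emph{The right half of table \ref{products}.} The representation $A$ has dimension $m$ and is irreducible under $I$. By \eqref{corank}, $(A\otimes B)^P=0$. So lemma \ref{tensor} shows that $d=1$ and that no block on $B$ is larger than $m$.

On the other hand, proposition \ref{heredity} determines the class of $u$ in each factor of $M$. It is regular in the factors of type $A$. It has type $[2^3]$ in $C_3$ and $[3,2^4,1]$ in $D_6$, by propositions \ref{jordansp} and \ref{jordanso}. It is $2A_2+A_1$ in $E_6$ and $4A_1$ in $E_7$, by table \ref{classes}. Evaluating the highest weight of $B$ on $\eta$ gives the last column of table \ref{products}; for $C_3$ this weight is $\omega_3$. Every entry exceeds $m$, a contradiction.

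\emph{The left half of table \ref{products}.} For $G_2F_4$ with $m=3$ we exchange the two factors. We claim that $H$ then maps onto the first factor. For $A_1$ with $m=2$, $A_2$ with $m=3$ and $G_2$ with $m=6$, no proper semisimple subgroup has $m$ as a regular elliptic number. For $G_2$ with $m=2$ and $F_4$ with $m=3$, the claim follows from the induction hypothesis and \eqref{numbers}.

Hence $A^H=0$. In every case $A$ has a zero weight, so $A^P\neq0$. Lemma \ref{tensor} and \eqref{corank} give $\dim B\leq r-\rk M$. But $\dim B\geq7$ and $r-\rk M\leq5$.

\emph{Subgroups of type $A_1$.} Here $\nu=1/2$, and $u$ is regular in $M$. An irreducible $M$-submodule $V$ of $\g$ has $b(V)=1$, so $\dim V\leq r+2$ by \eqref{equality}. However, a maximal $A_1$ in $G_2$, $F_4$, $E_7$ or $E_8$ has a summand of dimension at least $11$, $23$, $27$ or $39$, respectively.

It remains to exclude four of the subgroups in \eqref{simple}. In each case \eqref{absent} and (R3) give $d=1$. We exhibit a summand $V$ of $\g$ that violates \eqref{equality}.

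\emph{$A_2\subset E_6$, with $m=3$.} There is a summand of dimension $35$, with highest weight $4\omega_1+\omega_2$. The regular element $u$ has type $[11,9,7,5,3]$ on it. So $b(V)=5$, whereas $\Sw(V)\geq31/3$ by \eqref{corank}.

\emph{$G_2\subset E_6$, with $m=3$ or $6$.} The complement $V$ of $\fm$ has dimension $64$, so $\Sw(V)=60/m$. Its character is $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. For $m=6$, the eigenvalues of $\eta$ are $\pm1\pm1\pm2\pm3\pm4\pm5$, and $b(V)=6\neq10$. For $m=3$, they are $\pm0\pm1\pm1\pm1\pm1\pm2$, and $b(V)=16\neq20$.

\emph{$B_2\subset E_8$, with $m=2$ or $4$.} The sixth symmetric power $V$ of the natural representation of $\Sp_4$ is a summand, of dimension $84$. So $\Sw(V)\geq78/m>19$. The type of $u$ in $\Sp_4$ is $[2^2]$ or $[4]$, which gives $b(V)=16$ or $8$.

\emph{$D_8\subset E_8$, with $m=2$, $4$ or $8$.} The complement $V$ is a half-spin representation, and $\Sw(V)=128/m$. By proposition \ref{jordanso}, the type of $u$ in $\SO_{16}$ is $[3,2^6,1]$, $[5,4^2,3]$ or $[9,7]$. The eigenvalues of $\eta$ on $V$ are $\frac12(\pm\eta_1\pm\cdots\pm\eta_7)$, where $(\eta_1,\ldots,\eta_7)$ is
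\[
(2,1,1,1,1,1,1),\qquad(4,3,3,2,2,1,1),\qquad(8,6,6,4,4,2,2),
\]
respectively. Counting the eigenvalues $0$ and $1$ gives $b(V)=30+26$, $14+14$ and $14+0$. Thus $b(V)=112/m\neq\Sw(V)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} for exceptional groups]
By proposition \ref{three} and \eqref{numbers}, $H=G$ unless $G=G_2$ and $m=3$, or $G=F_4$ and $m\in\{2,4,8\}$, or $G=E_6$ and $m\in\{3,6,12\}$. In these cases let $V$ be the representation used in table \ref{classes}. By \eqref{euler}, the inequality $b(V)>\Sw(V)$ implies $H\neq G$.

Let $G=G_2$. For $\nu=1/3$ and $2/3$ we have $b(V)=3$ and $5$, and both exceed $7\nu$. So $H\subseteq A_2$. Equality holds, as no proper semisimple subgroup of $A_2$ has the regular elliptic number $3$.

Let $G=F_4$. The zero weight of $V$ has multiplicity two, so $\Sw(V)\leq24\nu$. The slope $7/8$ is excluded by \eqref{absent}. For the other slopes, table \ref{classes} gives
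\[
\begin{array}{c|cccccc}
\nu&1/8&1/4&3/8&1/2&5/8&3/4\\\hline
b(V)&4&8&10&14&16&20\\
24\nu&3&6&9&12&15&18
\end{array}
\]
Hence $H\subseteq B_4$. If $m=8$, then $H=B_4$, because the simple factors of a proper semisimple subgroup of $B_4$ have Coxeter number less than $8$. If $m=2$ or $4$, we apply the theorem for $B_4$. The weights of the spin representation of $B_4$ are roots of $F_4$, so none of them vanishes on $X$. Thus $H=D_4$.

Let $G=E_6$. Then $d=1$, by our hypothesis if $m=12$ and by \eqref{absent} otherwise. For $m=12$, $6$, $3$ we have $b(V)=3$, $5$, $9$, while $\Sw(V)=(27-\dim V^P)/m$. So $H\neq G$ if $m=12$ or $6$, and also if $m=3$ and $V^P\neq0$. Then $H\subseteq F_4$, and $H=F_4$ by the previous case. Conversely, $F_4$ fixes a nonzero vector of $V$, so $H\subseteq F_4$ implies $V^P\neq0$. This gives the fourth exception and completes the proof.
\end{proof}

\section{Generalized Kloosterman sheaves}\label{kloo}

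In this section we apply theorem \ref{main} to Yun's sheaves and give examples.

\subsection{Verification of the local conditions}

For large $p$, Reeder and Yu \cite[\S7.1]{RY} predict the following local monodromy for $\Kl$ at $\infty$; see \cite[\S2.5]{Yun}. The wild inertia group maps into a maximal torus $T$. The inertia group normalizes $T$, and a tame generator maps to a regular elliptic element $w$ of order $m$. Finally, $\g^I=0$ and $\Sw(\g)=|\Phi|/m$.

\begin{proof}[Proof of theorem \ref{sheaves}]
We first show that the prediction implies (R2). Every orbit of $w$ on $\Phi$ has $m$ elements, and the sum of the corresponding root spaces is an $I$-module. Every lift of $w$ has order $m$ in the adjoint group \cite{RLYG}. So this module would have a nonzero invariant vector if it were tame. Since $\g^I=0$, each of these $|\Phi|/m$ modules has Swan conductor at least $1$. The total is $|\Phi|/m$, so each has Swan conductor $1$ and slope $1/m$. This proves (R2) in the second situation.

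In the first situation, Xu and Yi \cite{XY} prove the prediction for the $p$-adic companion of $\Kl$. The local representations of the two companions on $\g$ correspond to each other, as explained there. Condition (R2) refers only to this representation, so it holds for $\Kl$.

Yun proved that $\Kl$ is tame at $0$ with unipotent monodromy \cite[\S4]{Yun}. He also proved that the two equalities $\g^I=0$ and $\Sw(\g)=|\Phi|/m$ imply cohomological rigidity \cite[Proposition 5.2]{Yun}. This gives (R1) and (R3), and theorem \ref{main} applies.
\end{proof}

\subsection{Examples}\label{examples}

\subsubsection{Groups of type $E$}

Take a stable inner grading of order $m$ with $s_0=1$, and a stable vector $X_1+X_{1-m}$. By \cite{Ch}, the $\theta$-connection
\[
\mathrm d+(X_1+tX_{1-m})\frac{\mathrm dt}{t}
\]
is rigid isoclinic of slope $1/m$. For \emph{every} stable vector, its differential Galois group is the whole group $G$ in the following cases with $m<h$:
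\[
E_6:\ m=9;\qquad E_7:\ m=6,14;\qquad E_8:\ m=6,10,12,15,20,24 .
\]
By the first part of theorem \ref{sheaves}, the corresponding sheaves have geometric monodromy $G$ for every stable $\phi$ and every $p>2\dim G+1$. Note that $E_6$ does not occur as a monodromy group for the slope $1/h$.

\subsubsection{Dependence on the leading term}

Let $G=\SO_7$ and $\nu=1/2$. Jakob and Yun \cite{JY} show that a rigid connection of this slope exists, with $u$ of type $[3,2^2]$. They also show that existence does not depend on the irregular type. So every regular $X$ occurs as a leading term. By theorem \ref{main}, the differential Galois group is $\SO_7$ for $X=(1,2,4)$ and $G_2$ for $X=(1,2,3)$. Hence it is not a function of $G$ and $m$ alone.

\section{Conclusions and remarks}

For connections, theorem \ref{main} settles the question for all simple groups and all regular elliptic numbers. The only slopes it omits are $d/h$ with $d>1$, which are the subject of \cite{KS}. In the range of the theorem, the group depends neither on $d$ nor on the lower order terms of the irregular type.

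For sheaves, the answer is unconditional in the first situation of theorem \ref{sheaves}. For the other values of $m$, which include the four exceptional families, it relies on the prediction of Reeder and Yu, which we have not proved here. Some bound on $p$ is necessary, since the monodromy of the classical Kloosterman sheaves already changes in characteristic $2$ \cite{Ka2}. We have not tried to optimize ours.

Yun's construction also applies to quasi-split groups, and we have not treated those which are not split. There the monodromy group is disconnected and may even be finite \cite[\S1.3]{Yun}, so the subgroup analysis would have to include disconnected groups.

\end{document}
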